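\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}\newcommand{\fz}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\kk}{\Bbbk}\newcommand{\cA}{\mathcal A}
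\newcommand{\cO}{\mathcal O}\newcommand{\cV}{\mathcal V}
\newcommand{\bz}{{\bar0}}\newcommand{\bo}{{\bar1}}
\newcommand{\gr}{\operatorname{gr}}\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Mat}{\operatorname{Mat}}\newcommand{\sdim}{\underline{\dim}\,}
\newcommand{\sgn}{\mathrm{sgn}}\newcommand{\std}{\mathrm{std}}
\newcommand{\Cl}{\mathrm{Cl}}\newcommand{\tA}{\tilde A}

\begin{document}
\title[Finite $W$-superalgebras in good characteristic]
{The PBW theorem and one-dimensional representations for finite $W$-superalgebras in good characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a PBW theorem for finite $W$-superalgebras over any commutative ring containing $\frac12$. It applies to every even nilpotent element of a basic Lie superalgebra in characteristic zero or in good characteristic. For these superalgebras we show that the PBW generators of the refined $W$-superalgebra can be chosen so that the defining relations have no constant terms. This proves the conjecture of Zeng and Shu on minimal representations, in its refined form and in all types. As a consequence, the super Kac--Weisfeiler bound is attained for every $p$-character in every good characteristic, provided that $a\in\mathbb F_p$ in type $D(2,1;a)$. This proviso is necessary.
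\end{abstract}
\maketitle

\section*{Introduction}

\subsection{} Let $e$ be a nilpotent element of a complex semisimple Lie algebra $\fg$. Premet \cite{P1} proved that the finite $W$-algebra $U(\fg,e)$ has a PBW basis whose generators $\Theta_i$ correspond to a basis of the centralizer $\fg^e$. Gan and Ginzburg \cite{GG} gave a geometric proof, which Goodwin and Topley \cite{GT} extended to good characteristic. The generators satisfy relations $[\Theta_i,\Theta_j]=F_{ij}(\Theta)$, and the constant terms of the $F_{ij}$ can be removed exactly when $U(\fg,e)$ has a one-dimensional representation. Such a representation always exists, by \cite{L,GRU,P3}. The modular counterpart of this fact is Humphreys' conjecture, proved by Premet and Topley \cite{PT}.

\subsection{} For basic Lie superalgebras the PBW theorem is due to Zeng and Shu \cite{ZS1}. They work over $\mathbb C$, excluding $D(2,1;a)$ with $a$ transcendental, and with reduced $W$-superalgebras in characteristic $p\gg0$. They obtain $\gr U(\fg,e)\cong S(\fg^e)$ if $\dim\fg(-1)_\bo$ is even, and find one more odd generator otherwise. Other treatments over $\mathbb C$ appear in \cite{SX,ZS3,ZS4}. In particular, \cite{ZS3} studies a refined $W$-superalgebra $W'_\chi\subseteq U(\fg,e)$ which omits the extra generator.

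Zeng and Shu conjectured that $U(\fg,e)$ has a representation of dimension one or two, according to the parity of $\dim\fg(-1)_\bo$ \cite[Conjecture 1.3]{ZS2}. The refined form of the conjecture \cite{ZS3} asks for a one-dimensional representation of $W'_\chi$. To our knowledge, the cases settled so far are type $A$ \cite{ZS2,YZ}, the regular orbit of $\osp(1|2n)$ \cite{ZS2}, and minimal nilpotent elements \cite{ZS3}. The motivation is the super Kac--Weisfeiler bound of Wang and Zhao \cite{WZ,Z}. Its sharpness for $p\gg0$ is studied in \cite{ZS2} under the assumption of the conjecture.

\subsection{} In this paper we remove the restriction $p\gg0$ from the PBW theorem and prove the conjecture. Let $\kk$ be an algebraically closed field of characteristic $p\geq0$. By a \emph{basic Lie superalgebra in good characteristic} we mean one of the following.
\begin{center}
\begin{tabular}{ll}
\hline
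$\gl(m|n)$, $\osp(m|2n)$ & $p\neq2$\\
$\fsl(m|n)$ & $p\ne2$, and $m\neq n$ in $\kk$\\
$D(2,1;a)$ with $a\in\kk\setminus\{0,-1\}$, $G(3)$, $F(4)$ & $p\neq2,3$\\
\hline
\end{tabular}
\end{center}

Our first result needs neither a field nor an invariant form. To a \emph{good pair} $(\fg,\chi)$ (Definition \ref{good}) we attach a superalgebra $W$, and a superalgebra $W_L$ for each isotropic $L\subseteq\fg(-1)$. Over $\kk$ we put $U(\fg,e)=W_L$ with $L$ maximal isotropic. Over $\mathbb C$ this is the algebra of \cite{ZS1}, and $W=W'_\chi$. In positive characteristic we use group invariants, as in \cite{GT}.

\begin{theorem}\label{A}
Let $(\fg,\chi)$ be a good pair over a commutative ring containing $\frac12$. Then $\gr W\cong S(\fg^\chi)$ as graded superalgebras, and the formation of $W$ commutes with base change. Moreover $W_L\cong W\otimes\cA(L^\perp/L)$ as superalgebras, where $\cA$ denotes the Weyl--Clifford algebra.

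This applies to every even nilpotent element of a basic Lie superalgebra in good characteristic. There $U(\fg,e)\cong W$ if $\dim\fg(-1)_\bo$ is even, and $U(\fg,e)\cong W\otimes\Cl_1$ if it is odd.
\end{theorem}

For basic Lie superalgebras over $\mathbb C$ this theorem is essentially known from the papers cited above. The next one, our main result, is new already over $\mathbb C$.

\begin{theorem}\label{B}
Let $\fg$ be a basic Lie superalgebra in good characteristic $p\geq0$, and let $e\in\fg_\bz$ be nilpotent. Then $W$ has a one-dimensional representation. Equivalently, $W$ has PBW generators for which no $F_{ij}$ has a constant term. Hence $U(\fg,e)$ has a representation of dimension one if $\dim\fg(-1)_\bo$ is even, and of dimension two if it is odd.
\end{theorem}

For $\xi\in\fg_\bz^*$ let $\fg^\xi$ be the radical of $\xi([\cdot,\cdot])$, and write $d(\xi)=(d_0|d_1)=\sdim\fg-\sdim\fg^\xi$.

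\begin{theorem}\label{C}
Let $\fg$ be a basic Lie superalgebra in good characteristic $p>0$, with $a\in\mathbb F_p$ if $\fg=D(2,1;a)$. For every $\xi\in\fg_\bz^*$, the least dimension of a non-zero $U_\xi(\fg)$-module is $p^{d_0/2}\,2^{\lceil d_1/2\rceil}$.
\end{theorem}

The lower bound is that of \cite{WZ,Z}; what is new is that it is attained. The condition on $a$ cannot be dropped (Remark \ref{counter}).

\subsection{} Let us describe the methods and their origins. Theorem \ref{A} rests on the product decomposition behind \cite{GG,GT}, which we lift directly to the Gelfand--Graev module. For $\osp(m|2n)$ we first work in characteristic $p$ and remove one column of the Jordan diagram at a time. This is a modular super version of the construction of Kraft and Procesi \cite{KP}, whose quantization over $\mathbb C$ was studied by Brylinski \cite{B}. Most of the non-induced exceptional orbits are treated by showing that the obstructions in $H^2(\fg^e)$ vanish. The passage between characteristics zero and $p$ follows ideas of Premet \cite{P2}.

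\subsection{} Good pairs are introduced in \S\ref{s1}, and Theorem \ref{A} is proved in \S\ref{s2}. In \S\ref{s3} we obtain the PBW theorem for reduced $W$-superalgebras and relate one-dimensional representations of $W$ to quotients of $U_\chi(\fg)$. Theorem \ref{B} is proved for the classical types in \S\ref{s4} and for the exceptional types in \S\ref{s5}. Theorem \ref{C} is proved in \S\ref{s6}.

\subsection{} Algebras, modules, tensor products and commutators are taken in the super sense, and $\sdim V=(\dim V_\bz|\dim V_\bo)$. The symbol $\lceil\cdot\rceil$ is the usual ceiling. A \emph{character} of an algebra is an even homomorphism to the ground field. For a module $\cV$ with an even super-skew form $\omega$, the algebra $\cA(\cV)$ is generated by $\cV$ subject to $[u,v]=\omega(u,v)$. It is $\Cl_1$ if $\cV$ is a non-degenerate odd line over $\kk$.

Since $\gl(m|n)=\fsl(m|n)\oplus\kk$ when $m\ne n$ in $\kk$, our results for $\fsl(m|n)$ follow from those for $\gl(m|n)$. We do not treat $\fsl(m|n)$ separately.

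\section{Good pairs and basic Lie superalgebras}\label{s1}

In this section we state the hypotheses of the PBW theorem and verify them for basic Lie superalgebras.

\subsection{Good pairs}
Let $R$ be a commutative ring containing $\frac12$. Let $\fg=\bigoplus_{i\in\mathbb Z}\fg(i)$ be a graded Lie superalgebra of finite rank over $R$, with all $\fg(i)_\bz$ and $\fg(i)_\bo$ free. We include the identity $[y,[y,y]]=0$ for odd $y$ among the axioms, so that $U(\fg)$ has a PBW basis. Let $\chi$ be an even linear form vanishing on $\fg(i)$ for $i\neq-2$. Put $\langle x,y\rangle=\chi([x,y])$ and $\fn=\fg(\leq-1)$.

\begin{defn}\label{good}
The pair $(\fg,\chi)$ is \emph{good} if the following conditions hold.
\begin{itemize}
\item[(G1)] For $i\geq-1$, the map $\fg(i)\to\fg(-2-i)^*$, $x\mapsto\langle\cdot,x\rangle$, is surjective with free kernel $\fg^\chi(i)$.
\item[(G2)] $\fn_\bz$ is the Lie algebra of a given affine group scheme $N$, which acts on $\fg$ by automorphisms with differential $\ad$. The Hopf algebra $R[N]$ is graded, and is a polynomial ring on generators dual to a homogeneous basis of $\fn_\bz$. A generator dual to an element of $\fg(-j)$ has degree $j$. The coaction maps $\fg(i)$ into $\bigoplus_jR[N]_j\otimes\fg(i-j)$.
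\end{itemize}
\end{defn}

By (G1), the form $\langle\cdot,\cdot\rangle$ is perfect on $\fg(-1)$, and its radical in $\fg$ is $\fg^\chi=\bigoplus_{i\geq0}\fg^\chi(i)$. Over a field, $\sdim\fg^\chi=\sdim\fg(0)+\sdim\fg(-1)$. If $\mathbb Q\subseteq R$, then (G2) holds with $N=\exp\fn_\bz$.

\subsection{Dynkin gradings}\label{dynkin}
Let $\fg$ be basic in good characteristic. It carries an action of a reductive group $G_{\rm ev}$ with Lie algebra $\fg_\bz$, and an even non-degenerate invariant form $(\cdot,\cdot)$; see \cite[\S2]{WZ} and \cite{FG}. For a nilpotent $e\in\fg_\bz$ put $\chi=(e,\cdot)$, so that $\fg^\chi=\fg^e$.

Let $[n]$ denote the graded $\kk[e]$-module with basis $v,ev,\dots,e^nv$ in degrees $-n,-n+2,\dots,n$. A direct sum of such modules is called \emph{balanced}. In the classical types, the natural module $V$ is balanced for the usual cocharacter $\gamma$ of $G_{\rm ev}$, and the grading is compatible with the form on $V$ \cite[\S\S3.2--3.3]{WZ}. For $D(2,1;a)$ we take for $\gamma$ the sum of the coroots of those factors $\fsl_2$ in which $e$ has a non-zero component.

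For $G(3)$ and $F(4)$ we have $\fg_\bz=\fsl_2\oplus\fk$ and $\fg_\bo=\kk^2\otimes S$. Here $\fk=G_2$ and $\dim S=7$, or $\fk=\so_7$ and $S$ is the spin module. Let $V$ be the $7$-dimensional $\fk$-module. Consider the elements $e=\epsilon E+e'$, where $\epsilon\in\{0,1\}$, $E$ is a root vector of $\fsl_2$, and $e'$ is the sum of the simple root vectors of a subsystem $\Psi$ of $\fk$. We denote this element by $(\epsilon,\Psi)$. Let $\gamma$ be the sum of the positive coroots of $\Psi$, plus the coroot of $\fsl_2$ if $\epsilon=1$. Besides $\Psi=\emptyset$ we use the following subsystems, where a tilde marks short roots:
\[
\begin{array}{c|cccc}
G_2&A_1&\tA_1&A_2&G_2\\ \hline
V=S&[1]^2[0]^3&[2][1]^2&[2]^2[0]&[6]
\end{array}
\]
\[
\begin{array}{c|cccccc}
\so_7&A_1&\tA_1&A_1\tA_1&A_2&B_2&B_3\\ \hline
V&[1]^2[0]^3&[2][0]^4&[2][1]^2&[2]^2[0]&[4][0]^2&[6]\\
S&[1]^2[0]^4&[1]^4&[2][1]^2[0]&[2]^2[0]^2&[3]^2&[6][0]
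\end{array}
\]
These decompositions are read off from weight bases. The coefficients that must be non-zero are $\pm1$ or $\pm2$, so they are valid for all good $p$. The Jordan types on $V$ are distinct, and in good characteristic $\fk$ has $5$, respectively $7$, nilpotent orbits \cite[\S4]{J}. Thus every nilpotent orbit is represented.

\begin{lemma}\label{isgood}
With the grading defined by $\gamma$, the pair $(\fg,\chi)$ is good.
\end{lemma}

\begin{proof}
For (G2), take the group generated by the root subgroups of negative degree. Condition (G1) says that the cokernel of $\ad e$ lies in degrees $\leq0$. This holds on $[m]\otimes[n]$, whose cokernel $\kk[x,y]/(x^{m+1},y^{n+1},x+y)$ has top degree $-|m-n|$. It holds on $[1]^{\otimes3}$, whose cokernel is $\kk[x,y]/(x^2,y^2,2xy)$. Now $\gl(V)$, $\osp(V)$ and $\fk$ are direct summands of $V\otimes V^*$. The odd part of an exceptional $\fg$ is $\kk^2\otimes S$ or $(\kk^2)^{\otimes3}$. The lemma follows.
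\end{proof}

\section{The PBW structure of finite $W$-superalgebras}\label{s2}

In this section $(\fg,\chi)$ is a good pair over $R$. We decompose the Gelfand--Graev module and deduce Theorem \ref{A}.

\subsection{Definitions}
Let $L\subseteq\fg(-1)$ be isotropic, with $L$, $L^\perp/L$ and $\fg(-1)/L^\perp$ free. Put
\[
\fm_L=L\oplus\fg(\leq-2),\qquad Q_L=U(\fg)\big/U(\fg)\{x-\chi(x)\mid x\in\fm_L\}.
\]
The elements of $R[N]_1=\fg(-1)_\bz^*$ are primitive. Those vanishing on $L_\bz$ therefore define a subgroup $N_L$, with Lie algebra $(\fm_L)_\bz$. We treat two cases together:
\[
(\fr,H,Q)=(\fn,N,Q_0)\qquad\text{or}\qquad(\fr,H,Q)=(\fm_L,N_L,Q_L),
\]
with $L=0$ in the first case. Since $\langle\fr,\fm_L\rangle=0$, the adjoint actions of $\fr$ and $H$ descend to $Q$. The elements invariant under both form an algebra, with product induced from $U(\fg)$. We call it $W$ in the first case and $W_L$ in the second. If $\mathbb Q\subseteq R$, invariance under $H$ follows from invariance under $\fr$.

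In the Kazhdan filtration $\fg(i)$ has degree $i+2$. Thus $\gr Q=S(\fg(\geq-1)/L)$ is generated in positive degrees. By (G1) the map $\fg(\geq-1)/L\to\fr^*$, $x\mapsto\langle\cdot,x\rangle$, is surjective. Its kernel $\fz$ is $\fg^\chi$ in the first case and $\fg^\chi\oplus L^\perp/L$ in the second. Choose a graded complement $\fc$ to $\fz$, and a PBW basis of $Q$ adapted to $\fz\oplus\fc$. Let $\pi:Q\to S(\fz)$ be the linear map which kills the monomials involving $\fc$ and sends the others to the corresponding monomials of $S(\fz)$. Then $\gr\pi$ is an algebra homomorphism.

\subsection{A product decomposition}
Let $y_1,\dots,y_b$ be a homogeneous basis of $\fr_\bo$. Put $\cO=R[H]\otimes\bigwedge(\theta_1,\dots,\theta_b)$, where $\theta_k$ is odd and has degree $j$ if $y_k\in\fg(-j)$. Let $g$ be the universal point of $H$, and set
\[
T=g\circ(1+\theta_1\ad y_1)\cdots(1+\theta_b\ad y_b).
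\]
This is a filtered $\cO$-algebra automorphism of $\cO\otimes U(\fg)$, and it acts on $\cO\otimes Q$. Define $\Phi=(1\otimes\pi)\circ T:Q\to\cO\otimes S(\fz)$.

\begin{prop}\label{phi}
The map $\gr\Phi$ is an isomorphism of algebras. An element $q\in Q$ is invariant if and only if $\Phi(q)\in1\otimes S(\fz)$, and then $\Phi(q)=1\otimes\pi(q)$.
\end{prop}

\begin{proof}
The map $\gr\Phi$ is a homomorphism of free supercommutative algebras with generators of positive degree. Let $t_k$ be the coordinates on $H$, dual to a basis $x_k$ of $\fr_\bz$. For $x\in\fz\oplus\fc$ we have, modulo products of elements of positive degree,
\[
\gr\Phi(x)\equiv\pi(x)+\sum_kt_k\langle x_k,x\rangle+\sum_k\theta_k\langle y_k,x\rangle .
\]
This is an isomorphism $\fz\oplus\fc\to\fz\oplus\fr^*$. Hence $\gr\Phi$ is surjective. In each degree its source and target are free of the same finite rank, so it is bijective. In particular $\Phi$ is bijective, and remains so after base change.

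If $q$ is invariant, then clearly $\Phi(q)=1\otimes\pi(q)$. Conversely, suppose that $\Phi(q)\in1\otimes S(\fz)$. Write $y_I$ for the ordered products of distinct $y_k$. Then $\pi(gy_Iq)=\delta_{I,\emptyset}\,\pi(q)$ for all points $g$ of $H$, where all actions are adjoint. Differentiating in $g$ and using $U(\fr)=\bigoplus_IU(\fr_\bz)y_I$, we get
\[
\pi(guq)=\varepsilon(u)\pi(q)\qquad(u\in U(\fr)),
\]
where $\varepsilon$ is the counit. It follows that $\Phi(yq)=0$ for $y\in\fr$. Since $H$ normalizes $\fr$, it also follows that $\Phi(g'q)=\Phi(q)$ for every point $g'$ of $H$. By injectivity, $q$ is invariant.
\end{proof}

\subsection{The PBW theorem}
By a \emph{system of generators} we mean an even linear map $\Theta:\fg^\chi\to W$ with the following property. For $x\in\fg^\chi(i)$, the element $\Theta(x)$ has Kazhdan degree at most $i+2$, and its symbol in that degree is congruent to $x$ modulo $(\gr Q_0)_+^2$.

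\begin{theorem}\label{pbw}
The following statements hold.
\begin{itemize}
\item[(1)] We have $\gr W\cong S(\fg^\chi)$, and $W$ commutes with base change. Systems of generators exist. For any of them, the ordered monomials in the images of a homogeneous basis of $\fg^\chi$, with odd factors not repeated, form a basis of $W$.
\item[(2)] For $x\in\fg^\chi(i)$ and $y\in\fg^\chi(j)$, the element $[\Theta(x),\Theta(y)]-\Theta([x,y])$ is a combination of monomials of Kazhdan degree at most $i+j+2$. Those of degree $i+j+2$ have at least two factors.
\item[(3)] $W_L\cong W\otimes\cA(L^\perp/L)$, and $Q_L$ is a free right $W_L$-module.
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{phi}, $\pi$ restricts to an isomorphism of filtered modules from the invariants onto $S(\fz)$. The associated graded map is multiplicative, and the construction commutes with base change. The map $\Theta(x)=\Phi^{-1}(1\otimes x)$ is a system of generators. For any system, the symbols freely generate $\gr W$.

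(2) Let $I\subset S(\fg)$ be the ideal of the point $\chi$. For the Poisson bracket we have $\{I^2,I^2\}\subseteq I^2$. We also have $\{x,I^2\}\subseteq I^2$ for $x\in\fg^\chi$. The elements $\Theta(x)$ and $\Theta(y)$ have representatives in $U(\fg)$ with symbols in $x+I^2$ and $y+I^2$. So their commutator has degree at most $i+j+2$, with symbol congruent to $[x,y]$ modulo $(\gr Q_0)_+^2$. Now apply $\gr\pi$.

(3) The projection $Q_0\to Q_L$ induces a homomorphism $W\to W_L$. The classes of the elements of $L^\perp$ lie in $W_L$ and satisfy the relations of $\cA(L^\perp/L)$. They supercommute with the image of $W$, because $W$ is $\ad\fn$-invariant. We obtain a filtered homomorphism $W\otimes\cA(L^\perp/L)\to W_L$. Its associated graded map is an endomorphism of $S(\fg^\chi\oplus L^\perp/L)$ which is the identity on generators modulo products. Hence it is an isomorphism. Finally, $\gr Q_L\cong\cO\otimes\gr W_L$ is free over $\gr W_L$, and a homogeneous basis lifts to $Q_L$.
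\end{proof}

Theorem \ref{A} follows from Theorem \ref{pbw} and Lemma \ref{isgood}. Indeed, for maximal $L$ over $\kk$, the space $L^\perp/L$ is zero or an odd line. In the second case the supercentralizer of $\Cl_1$ in $W\otimes\Cl_1$ is $W$, which identifies $W$ with $W'_\chi$ over $\mathbb C$.

A character of $W$ allows us to subtract constants from the generators so that it kills them all, and then no $F_{ij}$ has a constant term. Conversely, if no $F_{ij}$ has a constant term, then reordering shows that the non-constant monomials span an ideal. So only the first assertion of Theorem \ref{B} remains to be proved. The following lemma often reduces it to positive characteristic.

\begin{lemma}\label{lift}
Let $(\fg,\chi)$ be a good pair over a finitely generated subring $R$ of an algebraically closed field $\kk$ of characteristic zero. If $W$ has a character over the algebraic closure of every finite residue field of $R$, then $W\otimes_R\kk$ has a character.
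\end{lemma}

\begin{proof}
Let $W^{\rm ab}$ be the quotient of $W$ by the ideal generated by all odd elements and commutators. It is a finitely generated commutative $R$-algebra. If $W^{\rm ab}\otimes_R\kk=0$, then some non-zero element of $R$ annihilates $W^{\rm ab}$. This contradicts the hypothesis at any maximal ideal not containing that element. Now apply the Nullstellensatz.
\end{proof}

Every pair of \S\ref{dynkin} in characteristic zero is defined over such a ring $R$, with fibres that are pairs of the same type in good characteristic.

\section{Reduced $W$-superalgebras and small $p$-characters}\label{s3}

In this section $p>2$. We first prove the reduced PBW theorem, and then translate Theorem \ref{B} into a statement about $U_\chi(\fg)$.

\subsection{The reduced PBW theorem}\label{red}
Let $(\fg,\chi)$ be a good pair over $\kk$, with $\fg$ restricted and $\fg(i)_\bz^{[p]}\subseteq\fg(pi)$. This includes the pairs of \S\ref{dynkin}. Take $L$ maximal isotropic, and put
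\[
\fm=\fm_L,\qquad\cA=\cA(L^\perp/L),\qquad\delta=\dim U_0(\fm).
\]
For $\xi\in\fg_\bz^*$ with $d(\xi)=(d_0|d_1)$, set $D(\xi)=p^{d_0}2^{d_1}$. Then $D(\chi)=\delta^2\dim\cA$.

Let $\eta\in\fg_\bz^*$ agree with $\chi$ on $\fm$. Define
\[
Q^\eta=U_\eta(\fg)\otimes_{U_\eta(\fm)}\kk_\chi,\qquad W^\eta=(Q^\eta)^{\ad\fm}\cong(\End_\fg Q^\eta)^{\rm op}.
\]
Then $W^\eta$ is the reduced $W$-superalgebra of \cite{ZS1}. Part (1) below extends the PBW basis found there to all good primes. For parts (2) and (3), compare \cite[\S4]{WZ}.

\begin{prop}\label{reduced}
The following statements hold.
\begin{itemize}
\item[(1)] The map $W_L\to W^\eta$ is surjective. The PBW monomials of $W_L=W\otimes\cA$ with all exponents less than $p$ give a basis of $W^\eta$.
\item[(2)] $U_\eta(\fg)\cong\Mat_\delta(W^\eta)$, and every finite-dimensional $U_\eta(\fg)$-module is free over $U_\eta(\fm)$.
\item[(3)] The dimension of every finite-dimensional $U_\chi(\fg)$-module is divisible by $\delta\dim\cA=p^{d_0/2}2^{\lceil d_1/2\rceil}$.
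\end{itemize}
\end{prop}

\begin{proof}
The form $\chi$ vanishes on $[\fm,\fm]$ and on $\fm_\bz^{[p]}$. So $x\mapsto x-\chi(x)$ identifies the local Frobenius algebra $u=U_0(\fm)$ with $U_\eta(\fm)$. The resulting action of $u$ on $Q^\eta$ is the adjoint action.

Write $\bar S$ for the symmetric algebra modulo $p$-th powers of even generators. Then $\gr Q^\eta=\bar S(\fz\oplus\fc)$. Define $\bar\pi:Q^\eta\to\bar S(\fz)$ as before, and consider
\[
Q^\eta\to\Hom(u,\bar S(\fz))=u^*\otimes\bar S(\fz),\qquad q\mapsto\bigl(v\mapsto\pm\bar\pi(vq)\bigr),
\]
with the usual sign rule. This map is filtered, and it is $u$-linear for the coinduced structure. Since $\fm$ acts on $\gr Q^\eta$ by derivations, the associated graded map is multiplicative. As in Proposition \ref{phi}, it is bijective on generators modulo products. It is therefore surjective, and it is bijective by dimension. Hence $Q^\eta$ is free over $u$, and $\gr\bar\pi$ identifies $\gr W^\eta$ with $\bar S(\fz)$. This proves (1).

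For every $U_\eta(\fg)$-module $M$ we have $\Ext^1_{U_\eta(\fg)}(Q^\eta,M)=\Ext^1_u(\kk,M)$. This group vanishes for $M=Q^\eta$. The regular module has a filtration with $\delta$ factors, each isomorphic to $Q^\eta$ up to parity, so the filtration splits. This gives the matrix decomposition and shows that $Q^\eta$ is projective. Thus $\Ext^1_u(\kk,M)=0$ for all $M$, which proves (2).

Finally $\dim M=\delta\dim M^u$, and $M^u$ is an $\cA$-module. This proves (3).
\end{proof}

\subsection{Small $p$-characters}
The finite-dimensional central simple superalgebras over $\kk$ are the matrix superalgebras and their tensor products with $\Cl_1$. If $B$ is one of them and $M\neq0$ is a finite-dimensional $B$-module, then $\End_BM$ is central simple of dimension $(\dim M)^2/\dim B$.

\begin{defn}
A $p$-character $\xi$ is \emph{small} if $U_\xi(\fg)$ has a homomorphism to a central simple superalgebra of dimension $D(\xi)$.
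\end{defn}

If $\xi$ is small, then $U_\xi(\fg)$ has a module of dimension $p^{d_0/2}2^{\lceil d_1/2\rceil}$.

\begin{lemma}\label{ind}
Let $\fp=\fl\oplus\fu$ be a parabolic subalgebra of a basic $\fg$. Suppose that $\xi(\fu)=0$ and $\sdim\fg^\xi=\sdim\fl^{\xi|_\fl}$. If $\xi|_\fl$ is small, then so is $\xi$.
\end{lemma}

\begin{proof}
Let $U_\xi(\fl)\to B$ be as in the definition. The algebra $U_\xi(\fg)$ acts on the free right $B$-module $U_\xi(\fg)\otimes_{U_\xi(\fp)}B$. Its rank is $\dim U_0(\fu)$, so its endomorphism algebra has dimension $(\dim U_0(\fu))^2\dim B=D(\xi)$.
\end{proof}

\begin{lemma}\label{tochar}
In the setting of \S\ref{red}, if $\chi$ is small, then $W$ has a character.
\end{lemma}

\begin{proof}
Let $U_\chi(\fg)\to B$ be as in the definition, and put
\[
M=\{b\in B\mid(x-\chi(x))b=0\text{ for all }x\in\fm\}.
\]
This is a $(W_L,B)$-bimodule, and $\dim M=\dim B/\delta$ by Proposition \ref{reduced}(2). Thus $\dim\End_BM=\dim\cA$. In the homomorphism $W\otimes\cA\to\End_BM$, the simple algebra $\cA$ therefore maps isomorphically. So $W$ maps to the supercentre of $\cA$, which is $\kk$.
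\end{proof}

\subsection{Reduction to nilpotent $p$-characters}
In this subsection $\fg$ is basic, with $a\in\mathbb F_p$ in type $D(2,1;a)$. Write $\xi=(x,\cdot)$, let $x=x_s+x_n$ be the Jordan decomposition, and put $\xi_n=(x_n,\cdot)$ and $\fl=\fg^{x_s}$. The next lemma is the reduction of \cite{FP} and \cite[\S5]{WZ}. We include a proof because we need it for all good primes.

\begin{lemma}\label{levi}
The algebra $\fl$ is the Levi factor of a parabolic subalgebra $\fp=\fl\oplus\fu$, and $U_\xi(\fl)\cong U_{\xi_n}(\fl)$. Induction from $\fp$ is a bijection from the simple $U_\xi(\fl)$-modules to the simple $U_\xi(\fg)$-modules, and it preserves endomorphism algebras.
\end{lemma}

\begin{proof}
Choose a Cartan subalgebra $\fh\ni x_s$, with root system $\Delta$.

Step 1. In the classical types, the eigenspaces of $x_s$ on $V$ show that $\fl$ is a Levi subalgebra. In the exceptional types, it suffices to show that every basis of $\mathbb Q\Delta$ consisting of roots is a basis of $\mathbb Z[\frac16]\Delta$. For then the roots vanishing on $x_s$ are all the roots in a rational subspace.

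For $G(3)$ and $F(4)$, first eliminate the $\fsl_2$-coordinate. We are left with a basis consisting of roots of $\fk$, weights of $S$, and differences of such weights. For $G_2$ these vectors are roots up to a factor $2$, and two roots have determinant at most $3$ in absolute value. For $\so_7$, and for the roots of $D(2,1;a)$, the vectors have three coordinates in $\{0,\pm1\}$, up to a factor $2$. Three such vectors have determinant at most $4$ in absolute value. This proves the claim.

Step 2. For each root $\alpha$, the line $[\fg_\alpha,\fg_{-\alpha}]$ is spanned by an element $h_\alpha$ with $h_\alpha^{[p]}=h_\alpha$. It is here that we use $a\in\mathbb F_p$. The roots of $\fl$ are those with $(x_s,h_\alpha)=0$. Solving Artin--Schreier equations on a toral basis of $\fh$, we find a one-dimensional $\fl$-module with $p$-character $(x_s,\cdot)$. Twisting by it gives $U_\xi(\fl)\cong U_{\xi_n}(\fl)$.

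Step 3. After conjugation, $x_n$ lies in the nilradical of a Borel subalgebra $\fb_\fl\supseteq\fh$ of $\fl$. Every simple $U_\xi(\fl)$-module $X$ is then a quotient of a baby Verma module $Z$. Write $\Ind$ for induction from $U_\xi(\fp)$ to $U_\xi(\fg)$. We claim that $\Ind Z$ is free over $U_0(\fu)$.

A generic line segment in the real dual of $\mathbb Q\Delta$ gives a chain of Borel subalgebras from $\fb_\fl+\fu$ to $\fb_\fl+\fu^-$. At each step the positive multiples of one root $\alpha$ of $\fu$ change sign. Every weight $\lambda$ of a $U_\xi(\fg)$-module satisfies
\[
\lambda(h_\alpha)^p-\lambda(h_\alpha)=\xi(h_\alpha)^p\neq0,
\]
so $\lambda(h_\alpha)\notin\mathbb F_p$. Hence the rank one baby Verma module for $\alpha$, of dimension $p$, $2$ or $2p$, is simple. It is then also a baby Verma module for the opposite Borel subalgebra. By transitivity of induction, $\Ind Z$ is a baby Verma module for every Borel subalgebra in the chain. The last one proves the claim.

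Step 4. Let $\Lambda$ span the socle of $U_0(\fu)$. By Step 3 and dimensions, $\Lambda\Ind Z=(\Ind Z)^\fu=1\otimes Z$. Passing to the quotient gives $\Lambda\Ind X=1\otimes X$. So $\Ind X$ has $\dim X$ free summands over $U_0(\fu)$. It is therefore free, and $(\Ind X)^\fu=1\otimes X$. Since every non-zero module has non-zero $\fu$-invariants, the remaining assertions follow from Frobenius reciprocity.
\end{proof}

We can now prove a converse to Lemma \ref{tochar}, by the degeneration used in \cite{P2}.

\begin{prop}\label{tosmall}
Let $\fg$ be as in this subsection, and let $\chi$ be nilpotent. If $W$ has a character, then $\chi$ is small.
\end{prop}

\begin{proof}
The character makes $\cA$ a simple module over $W_L=W\otimes\cA$. By Theorem \ref{pbw}(3), the finitely generated $U(\fg)$-module $Q_L\otimes_{W_L}\cA$ is non-zero. Let $M$ be a simple quotient, with $p$-character $\eta$. The image of $1\otimes\cA$ is non-zero and is killed by all $x-\chi(x)$ with $x\in\fm$. Hence $\eta$ agrees with $\chi$ on $\fm$, and the action of $W_L$ on $\cA$ factors through $W^\eta$. By Proposition \ref{reduced}, $U_\eta(\fg)$ has the simple quotient $\Mat_\delta(\cA)$, of dimension $D(\chi)$.

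A nilpotent element of $\fl_\bz$ is conjugate to its non-zero multiples. So Lemma \ref{levi} shows that $U_{t\eta}(\fg)$ has a quotient of dimension $D(\chi)$ for every $t\neq0$. For $t\ne0$, the form
\[
\eta_t=\chi+\sum_{i\geq-1}t^{i+2}\eta|_{\fg(i)}
\]
is conjugate under $\gamma$ to $t^2\eta$. Grassmannians are complete, so the existence of a graded ideal of given codimension in $U_{\eta_t}(\fg)$ is a closed condition on $t$. Thus $U_\chi(\fg)$ has a quotient of dimension $D(\chi)$. This quotient is $\Mat_\delta(B)$, where $B$ is a quotient of $W^\chi$ with $\dim B=\dim\cA$. As $\cA$ is simple, $B\cong\cA$.
\end{proof}

\section{The classical types}\label{s4}

In this section we construct the required homomorphisms for $\gl(m|n)$ and $\osp(m|2n)$.

\begin{theorem}\label{classical}
Let $p>2$, and let $\fg$ be $\gl(V)$ or $\osp(V)$. Every nilpotent $p$-character $\chi=(e,\cdot)$ is small.
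\end{theorem}

\begin{proof}
For $\gl(V)$, let $\fp=\fl\oplus\fu$ be the stabilizer of the flag $(\ker e^j)_j$. Then $e\in\fu$ and $\sdim\fg^e=\sdim\fl$, so Lemma \ref{ind} applies with $\chi|_\fl=0$.

For $\osp(V)$ we allow the even non-degenerate form $(\cdot,\cdot)_V$ to be supersymmetric or super-skew. We use induction on $\dim V$, the case $e=0$ being trivial.

Step 1: the dual pair. The space $V'=eV$ carries the non-degenerate form $(eu,ev)_{V'}=(u,ev)_V$, of the opposite symmetry. Put $\fg'=\osp(V')$ and $e'=e|_{V'}\in\fg'$. The space $\cV=\Hom(V,V')\cong V\otimes V'$ has an even non-degenerate super-skew form $\omega$. It is preserved by the commuting actions of $\fg$ and $\fg'$.

Let $w\in\cV_\bz$ be the surjection $e:V\to V'$. Put $\mu(x)=\frac12\omega(xw,w)$ for $x\in\osp(\cV)$. The adjoint $w^*$ is the inclusion, so $w^*w=e$ and $ww^*=e'$. Hence, on each of the two factors of $\fg_\bz$, the form $\mu$ is a non-zero multiple of $\operatorname{tr}(e\,\cdot)$. The same holds for $\fg'$ and $e'$. After conjugation we may assume that $\chi=\mu|_\fg$. The form $\chi'=\mu|_{\fg'}$ is nilpotent. By induction there is a homomorphism $U_{-\chi'}(\fg')\to B'$, with $B'$ central simple of dimension $D(\chi')$.

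Step 2: the oscillator homomorphism. The algebra
\[
\cA_w=\cA(\cV)\big/\bigl(v^p-\omega(w,v)^p\mid v\in\cV_\bz\bigr)
\]
is central simple of dimension $p^{\dim\cV_\bz}2^{\dim\cV_\bo}$. The symmetrized quadratic elements give a Lie homomorphism $q:\osp(\cV)\to\cA_w$ with $[q(x),v]=xv$. We claim that $q$ extends to $U_\mu(\osp(\cV))$.

The map $x\mapsto q(x)^p-q(x^{[p]})-\mu(x)^p$ on the even part is $p$-semilinear and has central values. If $q(x)=v^2/2$ with $v$ even, then $x^{[p]}=0$ and $\mu(x)=\omega(w,v)^2/2$, so the value is zero. Suppose that $q(x)=uv$ with $u,v$ odd, orthogonal and anisotropic. Then $\mu(x)=0$, and the value is a multiple of the non-central element $uv$, so it is again zero. Such elements $x$ span the even part, which proves the claim.

Step 3: $\cA_w$ is a free right $U_{\chi'}(\fg')$-module. Grade $V$ as in \S\ref{dynkin}, and grade $V'$ by $V'(i)=eV(i-1)$. Both forms have degree zero, and $w\in\cV(1)$. Filter $\cA_w$ by giving $\cV(i)$ the degree $i+1$. This filtration is finite, since $\omega(w,\cdot)$ is supported on $\cV(-1)$. Its associated graded algebra is the truncated symmetric algebra on the homogeneous generators $v-\omega(w,v)$.

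For $x\in\fg'(i)$, the symbol of $q(x)-\chi'(x)$ in degree $i+2$ lies in the maximal ideal, and its linear term is $-xw$. The map $x\mapsto xw$ is injective on $\fg'$, because $w$ is surjective. So the symbols coming from a basis of $\fg'$ extend to a minimal homogeneous generating set of $\gr\cA_w$. Even elements of the maximal ideal have zero $p$-th power, and odd ones have zero square. Hence the truncated monomials in this set span $\gr\cA_w$, and they form a basis by dimension. Lift this basis to $\cA_w$, placing the factors from $\fg'$ on the right. This proves freeness.

Step 4: reduction. The diagonal action gives a homomorphism from $U_0(\fg')$ to $B=\cA_w\otimes B'$. By Step 3 and the tensor identity, $B$ is a free right $U_0(\fg')$-module. So the left $B$-module $M=B/B\fg'$ has dimension $\dim B/\dim U_0(\fg')$. The image of $U_\chi(\fg)$ in $\cA_w$ supercommutes with $\fg'$, and hence acts on $M$ by right multiplication. We obtain a homomorphism from $U_\chi(\fg)$ to the central simple superalgebra $(\End_BM)^{\rm op}$. Its dimension is
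\[
\dim\cA_w\cdot D(\chi')\big/(\dim U_0(\fg'))^2 .
\]
It remains to prove that
\begin{equation}\label{dims}
d(\chi)=\sdim\cV+d(\chi')-2\,\sdim\fg' .
\end{equation}

Step 5: proof of \eqref{dims}. We have $\omega(xw,yw)=\pm\mu([x,y])$. So $\fg w$ and $\fg'w$ are orthogonal, and $\omega$ has ranks $d(\chi)$ and $d(\chi')$ on them. Suppose that $\fg\cong\bigwedge^2V$ and $\fg'\cong S^2V'$; in the other case interchange $\bigwedge^2$ and $S^2$. Put $K=\ker e$, so that $V\cong K\oplus V'$ as superspaces. The stabilizer of $w$ in $\fg$ is $\bigwedge^2K$. Therefore
\[
\sdim\fg w=\sdim(K\otimes V')+\sdim{\textstyle\bigwedge^2}V'=\sdim\cV-\sdim\fg'=\sdim\cV-\sdim\fg'w .
\]
Thus $\fg w$ and $\fg'w$ are orthogonal complements of each other, and they have the same radical. Hence $d(\chi)-d(\chi')=\sdim\fg w-\sdim\fg'w$, which is \eqref{dims}.
\end{proof}

By Lemmas \ref{tochar} and \ref{lift}, Theorem \ref{B} holds for the classical types in every characteristic other than $2$.

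\section{The exceptional types}\label{s5}

In this section $\fg$ is $D(2,1;a)$, $G(3)$ or $F(4)$, and $p\neq2,3$. We write $\fa=\fg^\chi$ and $\fs=\fa(0)$. The $8$, $10$ and $14$ nilpotent orbits fall into three classes.
\begin{itemize}
\item[(I)] The principal orbit of $D(2,1;a)$.
\item[(II)] The minimal orbits and the nine orbits of Table 1 below. The minimal orbits are those with one non-zero component in $D(2,1;a)$, and $(1,\emptyset)$ and $(0,A_1)$ in $G(3)$ and $F(4)$.
\item[(III)] The orbits with an even grading, together with $(1,G_2)$ in $G(3)$ and $(0,B_2)$, $(1,B_3)$ in $F(4)$. The even gradings are those for $e=0$, for two non-zero components in $D(2,1;a)$, for $(0,A_2)$, $(0,G_2)$ in $G(3)$, and for $(0,A_2)$, $(0,B_3)$, $(1,\tA_1)$, $(1,B_2)$ in $F(4)$.
\end{itemize}
We shall use that $[\fg_\alpha,\fg_\beta]=\fg_{\alpha+\beta}$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ are roots. In characteristic zero this is \cite[Proposition 2.5.5]{K}. For $D(2,1;a)$ it is clear from the defining formulas in all good characteristics.

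\subsection{The principal orbit of $D(2,1;a)$}

\begin{lemma}\label{principal}
In class {\rm(I)} the algebra $W$ has a character.
\end{lemma}

\begin{proof}
Write $e=e_1+e_2+e_3$ in $\fsl_2^{\oplus3}$. Then $\fg(0)=\fh$. The space $\fg(1)$ is spanned by three odd root vectors $x_i$, normalized so that $[e_j,x_i]=\delta_{ij}z$, where $z$ spans $\fg(3)$. Thus $\fa(1)$ consists of the elements $x_c=\sum c_ix_i$ with $\sum c_i=0$.

We have $[x_i,x_i]=0$, and $[x_i,x_j]$ is a non-zero multiple of $e_k$ for $\{i,j,k\}=\{1,2,3\}$. The forms $c_1c_2$, $c_1c_3$, $c_2c_3$ are independent on the plane $\sum c_i=0$. So $\fa(1)$ generates $\fa$. By Theorem \ref{pbw}, the elements $\Theta(x_c)$ generate $W$.

Let $y_i\in\fg(-1)$ be root vectors opposite to the $x_i$, and let $y_i^*$ be the dual basis for $\langle\cdot,\cdot\rangle$. The Gram matrix of the $y_i$ has zero diagonal and non-zero entries elsewhere. Hence the $y_i^*$ are anisotropic. The elements $h_i=[y_i,x_i]$ form a basis of $\fh$, and $[y_j,x_i]=0$ for $i\neq j$.

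Let $A=\cA(\fg(-1))$, a Clifford algebra on three generators. By degree and parity,
\[
\Theta(x_c)=x_c+\sum_iH_i(c)y_i^*+K(c),\qquad H_i(c)\in\fh,\quad K(c)\in A_\bo .
\]
Invariance under $\ad y_i$ gives $H_i(c)=-c_ih_i$. For $\lambda\in\fh^*$, consider the right $(W\otimes A)$-module $\kk_\lambda\otimes_{U(\fg(\geq0))}Q_0$. It is free over $A$ on a generator $1_\lambda$, and
\[
1_\lambda\Theta(x_c)=1_\lambda\kappa(c),\qquad\kappa(c)=K(c)-\sum_ic_i\lambda(h_i)y_i^* .
\]

Let $\Sigma$ be a two-dimensional simple module of the ungraded algebra $A\cong\Mat_2(\kk)\times\Mat_2(\kk)$. The space $\fg(-1)$ acts on it as $\fsl(\Sigma)$. For $0\ne v\in\Sigma$ define
\[
T_v:\fh^*\to\Hom(\fa(1),\Sigma),\qquad T_v(\lambda)(x_c)=\sum_ic_i\lambda(h_i)y_i^*v .
\]
If $T_v(\lambda)=0$, then the three vectors $\lambda(h_i)y_i^*v$ are equal. The vectors $y_i^*v$ are non-zero and span $\Sigma$, so $\lambda=0$. Thus $T_v$ embeds a $3$-dimensional space in a $4$-dimensional one.

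Form the determinant of the three columns of $T_v$ and the vector $x_c\mapsto K(c)v$. It is a homogeneous quartic in $v$, so it vanishes at some $v\ne0$. For this $v$ there is a $\lambda$ with $\kappa(c)v=0$ for all $c$. The common right annihilator of the odd elements $\kappa(c)$ in $A$ is therefore non-zero, and it contains a homogeneous $b\neq0$. Then $1_\lambda b\,\Theta(x_c)=\pm1_\lambda\kappa(c)b=0$. So $1_\lambda b$ spans a one-dimensional $W$-module.
\end{proof}

\subsection{An obstruction lemma}
In this subsection and the next, $p=0$. A \emph{cocycle} is an even super-skew bilinear form $\omega$ on $\fa$ such that
\begin{equation}\label{coc}
\omega(x,[y,z])=\omega([x,y],z)+(-1)^{|x||y|}\omega(y,[x,z]).
\end{equation}
It has \emph{weight} $n$ if it pairs $\fa(i)$ only with $\fa(n-i)$. It is a \emph{coboundary} if it equals $\nu([\cdot,\cdot])$ for some even $\nu\in\fa^*$.

\begin{lemma}\label{obstruction}
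Let a reductive group $C$ act on $\fg$ by automorphisms preserving the grading and $\chi$. If every $C$-invariant cocycle on $\fa$ is a coboundary, then $W$ has a $C$-invariant character.
\end{lemma}

\begin{proof}
Choose a $C$-equivariant system of generators $\Theta$. For an even $C$-invariant $\lambda\in\fa^*$, put $\Theta_\lambda=\Theta-\lambda$. Let $I_\lambda$ be the span of the non-empty symmetrized products of the $\Theta_\lambda(x)$. Then $W=\kk\oplus I_\lambda$; let $\varepsilon_\lambda$ be the projection to $\kk$. The form $\omega_\lambda(x,y)=\varepsilon_\lambda([\Theta(x),\Theta(y)])$ is even, super-skew and $C$-invariant.

Give $\Theta_\lambda(x)$ the weight $i$ if $x\in\fa(i)$. For $x\in\fa(i)$ and $y\in\fa(j)$, Theorem \ref{pbw}(2) gives
\begin{equation}\label{comm}
[\Theta_\lambda(x),\Theta_\lambda(y)]=\Theta_\lambda([x,y])+\omega_\lambda(x,y)+\cdots,
\end{equation}
where the omitted terms are non-empty symmetrized products of weight less than $i+j$ and Kazhdan degree at most $i+j+2$. It also shows that $\omega_\lambda(x,y)-\lambda([x,y])$ depends only on the values of $\lambda$ in degrees less than $i+j$.

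Suppose that $\omega_\lambda$ vanishes in all weights less than $n$. We claim that every non-empty product of weight less than $n$ lies in $I_\lambda$. By \eqref{comm}, interchanging two adjacent factors changes such a product, up to sign, by non-empty products of no larger weight and smaller Kazhdan degree. So the claim follows by induction on the Kazhdan degree.

Consequently, if the weights of $x,y,z$ add up to $n$, then
\[
\varepsilon_\lambda([\Theta(x),[\Theta(y),\Theta(z)]])=\omega_\lambda(x,[y,z]).
\]
By the Jacobi identity, the weight $n$ component of $\omega_\lambda$ is a cocycle. It equals $\nu([\cdot,\cdot])$ for some $\nu\in\fa(n)^*$, which we may take $C$-invariant. Replacing $\lambda$ by $\lambda-\nu$ kills this component and does not affect lower weights. After finitely many steps $\omega_\lambda=0$. The claim then shows that $I_\lambda$ is an ideal.
\end{proof}

\subsection{Vanishing of the obstructions}\label{vanish}
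Let $e$ be in class (II), and let $(e,h,f)$ be an $\fsl_2$-triple defining the grading. Let $C$ be generated by $\gamma(-1)$, by the identity component of the centralizer of the triple in $G_{\rm ev}$, and in cases 4, 8, 9 of Table 1 by the centralizer of the triple in the group of $\fk$.

For the minimal orbits, $\fa=\fs\oplus\fg(1)\oplus\kk e$. The algebra $\fs$ is one of $\fsl_2^{\oplus2}$, $G_2$, $\so_7$, $\osp(3|2)$, $D(2,1;2)$, and $\fg(1)$ is an irreducible $\fs$-module \cite[\S5]{KW}.

For the other orbits we decompose $\fk$ and $S$ under the triple of $e'$ and its centralizer. Numbers denote irreducible $\fsl_2$-modules by their dimensions. For $G_2$:
\[
\begin{array}{lll}
A_1:&\fk=[2]+[1]\,4+[0]\,3,&S=[1]\,2+[0]\,3;\\
\tA_1:&\fk=[3]\,2+[2]+[0]\,3,&S=[2]+[1]\,2;\\
A_2:&\fk=[4]\,\sgn+[2](1+\std),&S=[2]\,\std+[0]\,\sgn.
\end{array}
\]
In the last line the centralizer is $S_3$. For $\so_7$:
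\[
\begin{array}{lll}
A_1:&\fk=[2]+[1](3,2)+[0]((3,1)+(1,3)),&S=[1](2,1)+[0](2,2);\\
\tA_1:&\fk=[2](1+(2,2))+[0]((3,1)+(1,3)),&S=[1]((2,1)+(1,2));\\
A_1\tA_1:&\fk=[3]\,2+[2]+[2]+[1]\,2+[0]\,3,&S=[2]+[1]\,2+[0];\\
A_2:&\fk=[4]\,\sgn+[2](1+\rho_1+\rho_2)+[0]\,\sgn,&S=[2]\rho_{1/2}+[0]\rho_{3/2}.
\end{array}
\]
For $\tA_1$ the centralizer covers $O_4$, and it interchanges the two factors $\fsl_2$. For $A_2$ it covers $O_2$, and $\rho_j$ is the irreducible module with weights $\pm j$.

The Clebsch--Gordan rule now gives Table 1. We use two further facts. The invariant form is non-degenerate on $\fs$, so a two-dimensional $\fs_\bo$ generates a copy of $\osp(1|2)$. Finite-dimensional $\osp(1|2)$-modules are completely reducible \cite{DH}, and the irreducible ones are determined up to parity by their dimensions, which are odd. In the table $P$ is the three-dimensional one. In cases 2 and 6, the numbers $7$ and $5$ also denote irreducible $\osp(1|2)$-modules.

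\begin{center}\small
Table 1\\[3pt]
$\begin{array}{clllllll}
\hline
&\fg&e&\fs&\fa(1)&\fa(2)&\fa(3)&\fa(4)\\ \hline
1&G(3)&(0,\tA_1)&\fsl_2^{\oplus2}&(2,2)&1+(2,1)&(1,2)&\\
2&G(3)&(1,A_1)&\osp(1|2)&7&1+P&&\\
3&G(3)&(1,\tA_1)&\osp(1|2)&1&1+P&P&\\
4&F(4)&(0,\tA_1)&\fsl_2^{\oplus3}&(2,2,1)+(2,1,2)&1+(1,2,2)&&\\
5&F(4)&(0,A_1\tA_1)&\osp(1|2)\oplus\fsl_2&(P,2)&1+(P,1)&(1,2)&\\
6&F(4)&(1,A_1)&\osp(1|2)\oplus\fsl_2&(5,2)&1+(P,1)&&\\
7&F(4)&(1,A_1\tA_1)&\osp(1|2)&P+1&1+1+P&P&\\
8&G(3)&(1,A_2)&0&\std+\sgn&1+1+\std&\std&\sgn\\
9&F(4)&(1,A_2)&\kk t=\sgn&\rho_{1/2}+\rho_{3/2}&1+1+\rho_1+\rho_2&\rho_{1/2}&\sgn\\ \hline
\end{array}$
\end{center}

Below, ``invariant'' means invariant under both $\fs$ and $C$. For the minimal orbits and in cases 1--6, the module $\fa(1)$ is irreducible under $(\fs,C)$, and the invariants of $\fa(2)$ are spanned by $e$.

In cases 7--9 we have $e=e_1+e_2$, where the $e_j$ belong to commuting invariant triples $(e_j,h_j,f_j)$ and span the invariants of $\fa(2)$. In cases 8 and 9 we take $e_1=E$. In case 7 we take for $e_1$ the long root vector occurring in $e'$; there $S=[1]\otimes([1]+2)$, where the first factor belongs to the short root and the second $[1]$ to the long one. In all three cases, the sum of the $\fg(i)$ with $i$ odd decomposes under the two triples as
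\begin{equation}\label{XY}
([1]\otimes[2])\otimes X\ \oplus\ ([1]\otimes[0])\otimes Y,
\end{equation}
where $X$ and $Y$ are the two summands of $\fa(1)$ in the table. We regard $X$ and $Y$ as subspaces of $\fa(1)$. Then $\fa(3)=[e_1,X]\cong X$.

\begin{lemma}\label{two}
In class {\rm(II)}, the map $\nu\mapsto\nu([\cdot,\cdot])$ is a bijection from the even invariant functionals on $\fa(2)$ to the even invariant bilinear forms on $\fa(1)$.
\end{lemma}

\begin{proof}
The form $(f,[x,y])=([f,x],y)$ is non-degenerate on $\fa(1)$ by $\fsl_2$-theory. This settles the cases where $\fa(1)$ is irreducible.

In cases 7--9 both spaces have dimension two. The form $(f_2,[\cdot,\cdot])$ vanishes on $Y$, so it suffices to show that it does not vanish on $X$. Choose bases $u_{\pm1}$ of $[1]$ and $v_{-2},v_0,v_2$ of $[2]$ on which $e_1$ and $e_2$ act as shifts. The invariant forms can be normalized by $(u_1,u_{-1})=1$, $(v_2,v_{-2})=1$ and $(v_0,v_0)=-1$. The highest vector of weight one in $[1]\otimes[2]$ is $x=u_1\otimes v_0-u_{-1}\otimes v_2$. We find
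\begin{equation}\label{four}
(f_1x,x)=1,\qquad(f_2x,x)=-4 .
\end{equation}
This proves the lemma.
\end{proof}

\begin{prop}\label{h2}
In class {\rm(II)}, every $C$-invariant cocycle on $\fa$ is a coboundary. Hence $W$ has a $C$-invariant character if $p=0$.
\end{prop}

\begin{proof}
We may assume that the cocycle $\omega$ has weight $n$. Since $\gamma(-1)\in C$, we may assume that $n$ is even.

Step 1: $n=0$. The algebra $\fs_\bz$ is semisimple or has dimension at most one, so it has no invariant skew form. The $\fs_\bz$-module $\fs_\bo$ is zero or irreducible and symplectic, so it has no invariant symmetric form. Thus $\omega=0$.

Step 2. For $n>0$ we reduce to the case $\omega(\fs,\fa)=0$. Then $\omega$ is invariant, by \eqref{coc}. Note that $e$ is central in $\fa$, so $\omega(e,[\fa,\fa])=0$. This suffices for the minimal orbits, where $\fs=[\fs,\fs]$.

In cases 1--8, the map $z\mapsto\omega(z,\cdot)$ is a $1$-cocycle of $\fs$ with values in $\fa(n)^*$. By complete reducibility, we can remove it by subtracting a $C$-invariant coboundary from $\omega$.

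In case 9 we have $\omega(t,\fa(2))=0$, because $\sgn$ does not occur in $\fa(2)$. Take $e'=e_{\varepsilon_1-\varepsilon_2}+e_{\varepsilon_2-\varepsilon_3}$. Then $\fa(4)$ is spanned by the bracket of $e_{\varepsilon_1},e_{-\varepsilon_3}\in\fa(2)$. Since $\omega$ is $t$-invariant, \eqref{coc} gives $\omega(t,\fa(4))=0$.

Step 3: $n=2$. Now $\omega$ is an invariant form on $\fa(1)$, and Lemma \ref{two} applies. This finishes the minimal orbits.

Step 4: $n=4$. The space $\fa(2)$ has the non-degenerate supersymmetric invariant form $(x,(\ad f)^2y)$. Its non-trivial constituents are self-dual and occur once each, so they carry no super-skew invariant form. In cases 1--6 it follows that $\omega$ vanishes on $\fa(2)\times\fa(2)$. In those cases $\fa(1)$ and $\fa(3)$ have no common constituent, so $\omega=0$.

In cases 7--9, Lemma \ref{two} and complete reducibility show that $e_1\in[\fa,\fa]$. Hence $\omega(e,e_1)=0$, and again $\omega$ vanishes on $\fa(2)\times\fa(2)$. The form $\beta(x,y)=\omega([e_1,x],y)$ on $X$ is even and invariant. It is therefore a multiple of $(f,[x,y])$, and so it is super-skew. By \eqref{coc},
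\[
0=\omega(e_1,[x,y])=\beta(x,y)-(-1)^{|x||y|}\beta(y,x)=2\beta(x,y).
\]
Thus $\omega(\fa(3),X)=0$. Also $\omega(\fa(3),Y)=0$, because $Y\not\cong X$. So $\omega=0$.

Step 5: $n\geq6$. There is nothing to prove in cases 2, 4 and 6. In cases 7--9, $\omega$ vanishes on $\fa(2)\times\fa(4)$ by invariance, and on $\fa(4)\times\fa(4)$ by skew-symmetry. For $x\in X$ and $z\in\fa(3)$ we have $[e_1,z]=0$. So $\omega([e_1,x],z)=\omega(e_1,[x,z])=0$, and $\omega=0$.

In cases 1, 3 and 5 we claim that $\fa(3)=[\fa(1),\fa(2)]$. Since $\fa(4)=\fa(5)=0$, the identity \eqref{coc} then gives $\omega(\fa(3),\fa(3))=0$. As $\fa(3)$ is irreducible, one non-zero bracket is enough. Let $\pm\tau$ be the weights of $\kk^2$.

In cases 1 and 3 we have $e'=e_\alpha$ with $\alpha$ short. Choose a short root $\alpha'$ such that $\alpha+\alpha'$ is a long root. In case 1 take $e_{\tau+\alpha'}\in\fa(1)$ and $e_{-\tau+\alpha}\in\fa(2)$. In case 3 the space $\fa(1)$ is spanned by $e_{-\tau+\alpha}+ce_\tau$ for some scalar $c$, and we take $e_{\tau+\alpha'}\in\fa(2)$. In both cases the bracket is a non-zero multiple of $e_{\alpha+\alpha'}$.

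In case 5 let $e'=e_{\varepsilon_1}+e_{\varepsilon_2+\varepsilon_3}$. The root vectors for $\tau+\frac12(\varepsilon_1+\varepsilon_2-\varepsilon_3)$ and $-\tau+\frac12(\varepsilon_1+\varepsilon_2+\varepsilon_3)$ lie in $\fa(1)$ and $\fa(2)$. Their bracket is a non-zero multiple of $e_{\varepsilon_1+\varepsilon_2}$.

The last assertion follows from Lemma \ref{obstruction}.
\end{proof}

\subsection{Passing to positive characteristic}

\begin{lemma}\label{integral}
In class {\rm(II)} the algebra $W$ has a character for every $p>3$.
\end{lemma}

\begin{proof}
Choose a valuation ring $R$ with residue field $\kk$, whose fraction field $K$ is algebraically closed of characteristic zero. The algebra $\fg$, the triples above and the group $C$ have split models over $R$; for $D(2,1;a)$ we lift $a$ to $R$. By Lemma \ref{isgood} and Nakayama's lemma, we get a good pair over $R$. Let $\varepsilon$ be a $C$-invariant character of $W_K$. It suffices to show that $\varepsilon(W_R)\subseteq R$.

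Suppose not. Choose $s$ in the maximal ideal of $R$ such that $s^{i+2}\varepsilon(\Theta(\fa_R(i)))\subseteq R$ for all $i$, and such that one of these values is a unit. For $w$ of Kazhdan degree at most $j$, reduce $s^j\varepsilon(w)$ modulo the maximal ideal. This defines a $C(R)$-invariant homomorphism $\gr W_R\to\kk$.

Let $i$ be the least degree for which it is non-zero on $\Theta(\fa_R(i))$. It kills products of total Kazhdan degree $i+2$. So it induces a non-zero even $C(R)$-invariant functional $\nu$ on $\fa_\kk(i)$. By Theorem \ref{pbw}(2), $\nu$ vanishes on $[\fa_\kk,\fa_\kk]\cap\fa_\kk(i)$.

We show that no such $\nu$ exists. The weights of a maximal torus of $C$ are unchanged by reduction. So are the eigenspaces of the finite elements that we use, since their orders involve only the primes $2$ and $3$. Odd $i$ is excluded by $\gamma(-1)$, and $i=4$ by the sign character. For $i=0$, the even part of $\fs_\kk$ is perfect, or else it is the sign character of case 9.

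Let $i=2$. The degrees of $\fg$ lie between $-4$ and $4$, and $p\geq5$. So $\fg_\kk$ is a direct sum of simple $\fsl_2$-modules $[n]$ with $n\leq4$. Hence the invariant form remains non-degenerate on $\fs_\kk$, and $(f,[\cdot,\cdot])$ remains non-degenerate on $\fa_\kk(1)$.

Put $r=2$ in cases 7--9 and $r=1$ otherwise. If $P$ does not occur in $\fa(2)$, the even $C(R)$-invariant functionals on $\fa_\kk(2)$ form a space of dimension at most $r$. If $P$ occurs, then $\fa_\kk(2)_\bz$ has dimension $r+1$. In that case $[\fs_\bo,\fs_\bo]=\fsl_2$ acts non-trivially on $\fa_\kk(2)_\bo$, so $[\fs_\bo,\fa_\kk(2)_\bo]\neq0$. In either case, the even $C(R)$-invariant functionals vanishing on $[\fs_\kk,\fa_\kk(2)]$ form a space of dimension at most $r$.

This space contains $(f,\cdot)$ if $r=1$, and $(f_1,\cdot)$, $(f_2,\cdot)$ if $r=2$. By \eqref{XY} and \eqref{four}, these functionals remain linearly independent on $[\fa_\kk(1),\fa_\kk(1)]$. Thus $\nu=0$, a contradiction.
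\end{proof}

\subsection{Proof of Theorem \ref{B}}
Only class (III) is left. By Lemmas \ref{tochar} and \ref{lift}, it suffices to show that $\chi$ is small when $p>3$.

If the grading is even, apply Lemma \ref{ind} with $\fl=\fg(0)$ and $\fu=\fg(>0)$. This completes the proof of Theorem \ref{B} for $D(2,1;a)$. By Proposition \ref{tosmall}, all nilpotent $p$-characters of $D(2,1;a)$ with $a\in\mathbb F_p$ are therefore small.

In the three remaining cases, take the standard simple roots for $\Psi$, and let $z$ be the coroot of the highest root of $\fk$. Let $\fl$ be the centralizer of $z$, and let $\fu$ be the sum of its positive weight spaces. Then $\fl=\osp(3|2)\oplus\kk z$ for $G(3)$, and $\fl=D(2,1;2)\oplus\kk z$ for $F(4)$.

For $G(3)$ the cocharacter $\gamma$ takes the value $2$ on both simple roots of $\fk$. For $F(4)$ we have $z=(1,1,0)$, and the $\fk$-component of $\gamma$ is $(4,2,0)$ or $(6,4,2)$. In each case $\fu\subseteq\fg(\geq2)$. Hence $\chi(\fu)=0$, and $\fl$ contains $\fg(0)$ and $\fg(-1)$. The induced grading of $\fl$ is the Dynkin grading for $\chi|_\fl$, so
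\[
\sdim\fl^{\chi|_\fl}=\sdim\fg(0)+\sdim\fg(-1)=\sdim\fg^\chi .
\]
The $p$-character $\chi|_\fl$ is small, by Theorem \ref{classical} or by the previous paragraph. Lemma \ref{ind} finishes the proof.\qed

\section{Modules of minimal dimension}\label{s6}

In this concluding section we prove Theorem \ref{C} and explain its hypothesis.

\subsection{Proof of Theorem \ref{C}}
By Theorem \ref{B} and Proposition \ref{tosmall}, every nilpotent $p$-character of an algebra as in Theorem \ref{C} is small. The same holds for the Lie algebra $G_2$ with $p>3$. Indeed, the main theorem of \cite{PT} says that, for a reductive group under the standard hypotheses, each $U_\chi(\fg)$ has a module of dimension $p^{d_0/2}$.

Let $\xi$ be arbitrary, and keep the notation of Lemma \ref{levi}. Then $\fl$ is a direct sum of restricted ideals $\fl_0\oplus\fl_1\oplus\dots\oplus\fl_r$. Here $(\fl_0)_\bz$ is a torus, and each $\fl_j$ with $j\geq1$ is $G_2$ or an algebra as in Theorem \ref{C}. In the classical types this is the eigenspace decomposition. In the exceptional types, the $\fl_j$ are generated by the components of the Dynkin diagram of $\fl$ other than isolated isotropic vertices. The invariant form is non-degenerate on them because $p>3$, and $\fl_0$ is the orthogonal complement of their sum.

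The form $\xi_n$ vanishes on $\fl_0$. Taking tensor products, we see that $\xi_n|_\fl$ is small. Also, $(\fl,\xi_n)$ is a good pair for the sum of the Dynkin gradings, by the proof of Lemma \ref{isgood}. Write $d(\xi_n|_\fl)=(d'_0|d'_1)$. By Proposition \ref{reduced}(3), the least dimension of a simple $U_{\xi_n}(\fl)$-module is $p^{d'_0/2}2^{\lceil d'_1/2\rceil}$.

By Lemma \ref{levi}, the least dimension for $U_\xi(\fg)$ is $\dim U_0(\fu)$ times this number. Since $\fg^x=\fl^{x_n}$, we have $d(\xi)=d(\xi_n|_\fl)+2\,\sdim\fu$. The theorem follows.\qed

\subsection{The parameter of $D(2,1;a)$}

\begin{rem}\label{counter}
Theorem \ref{C} fails for $D(2,1;a)$ whenever $a\notin\mathbb F_p$, and even the lower bound fails.

Let $H_1,H_2,H_3$ be the coroots of $\fg_\bz$. For a suitable odd root $\beta$, the line $[\fg_\beta,\fg_{-\beta}]$ is spanned by $h_\beta=\sum\sigma_iH_i$, where $\sigma=(-1-a,1,a)$. The other odd roots are obtained by changes of sign. Any $\lambda\in\fh^*$ with $\lambda(h_\beta)=0$ defines a one-dimensional module of the Levi subalgebra $\fh+\fg_\beta+\fg_{-\beta}$. Parabolic induction gives a module of dimension $8p^3$. Its $p$-character $\xi$ vanishes on root vectors and satisfies $\xi(H_i)^p=\lambda(H_i)^p-\lambda(H_i)$. Hence
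\[
\xi(h_\beta)^p=-\sum_i\sigma_i^p\lambda(H_i).
\]
As $a\notin\mathbb F_p$, the vector $(\sigma_i^p)$ is not proportional to $\sigma$. So $\xi(h_\beta)\neq0$ for generic such $\lambda$. For every root $\alpha\neq\pm\beta$, the value $\xi(h_\alpha)^p$ is a polynomial of degree $p$ in $\lambda$, so it is generically non-zero as well. Thus $d(\xi)=(6|8)$, and the bound would be $16p^3$.

Theorems \ref{A} and \ref{B} hold without any restriction on $a$.
\end{rem}

\begin{thebibliography}{GRU}
\bibitem[B]{B} R. Brylinski, \emph{Dixmier algebras for classical complex nilpotent orbits via Kraft--Procesi models I}, in: The orbit method in geometry and physics, Progr. Math. 213, Birkh\"auser, 2003.
\bibitem[DH]{DH} D. \v Z. Djokovi\'c and G. Hochschild, \emph{Semisimplicity of $2$-graded Lie algebras II}, Illinois J. Math. 20 (1976).
\bibitem[FG]{FG} R. Fioresi and F. Gavarini, \emph{Chevalley supergroups}, Mem. Amer. Math. Soc. 215 (2012).
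\bibitem[FP]{FP} E. Friedlander and B. Parshall, \emph{Modular representation theory of Lie algebras}, Amer. J. Math. 110 (1988).
\bibitem[GG]{GG} W. L. Gan and V. Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002).
\bibitem[GRU]{GRU} S. Goodwin, G. R\"ohrle and G. Ubly, \emph{On $1$-dimensional representations of finite $W$-algebras associated to simple Lie algebras of exceptional type}, LMS J. Comput. Math. 13 (2010).
\bibitem[GT]{GT} S. Goodwin and L. Topley, \emph{Modular finite $W$-algebras}, arXiv:1705.06223.
\bibitem[J]{J} J. C. Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie theory, Progr. Math. 228, Birkh\"auser, 2004.
\bibitem[K]{K} V. Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977).
\bibitem[KW]{KW} V. Kac and M. Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004).
\bibitem[KP]{KP} H. Kraft and C. Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. 57 (1982).
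\bibitem[L]{L} I. Losev, \emph{Quantized symplectic actions and $W$-algebras}, J. Amer. Math. Soc. 23 (2010).
\bibitem[P1]{P1} A. Premet, \emph{Special transverse slices and their enveloping algebras}, Adv. Math. 170 (2002).
\bibitem[P2]{P2} A. Premet, \emph{Commutative quotients of finite $W$-algebras}, Adv. Math. 225 (2010).
\bibitem[P3]{P3} A. Premet, \emph{Multiplicity-free primitive ideals associated with rigid nilpotent orbits}, Transform. Groups 19 (2014).
\bibitem[PT]{PT} A. Premet and L. Topley, \emph{Modular representations of Lie algebras of reductive groups and Humphreys' conjecture}, Adv. Math. 392 (2021); arXiv:2010.10800.
\bibitem[SX]{SX} B. Shu and H. Xiao, \emph{Super formal Darboux--Weinstein theorem and finite $W$-superalgebras}, arXiv:1806.03566.
\bibitem[WZ]{WZ} W. Wang and L. Zhao, \emph{Representations of Lie superalgebras in prime characteristic I}, Proc. London Math. Soc. 99 (2009); arXiv:0808.0046.
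\bibitem[YZ]{YZ} F. Yang and Y. Zeng, \emph{On the one-dimensional representations of finite $W$-superalgebras for $\gl_{M|N}$}, arXiv:2409.16014.
\bibitem[ZS1]{ZS1} Y. Zeng and B. Shu, \emph{Finite $W$-superalgebras for basic Lie superalgebras}, arXiv:1412.6801.
\bibitem[ZS2]{ZS2} Y. Zeng and B. Shu, \emph{Finite $W$-superalgebras and dimensional lower bounds for the representations of basic Lie superalgebras}, Publ. Res. Inst. Math. Sci. 53 (2017), 1--63.
\bibitem[ZS3]{ZS3} Y. Zeng and B. Shu, \emph{Minimal $W$-superalgebras and the modular representations of basic Lie superalgebras}, arXiv:1708.06536.
\bibitem[ZS4]{ZS4} Y. Zeng and B. Shu, \emph{Highest weight theory for minimal finite $W$-superalgebras and related Whittaker categories}, Publ. Res. Inst. Math. Sci. 61 (2025), 53--137.
\bibitem[Z]{Z} L. Zhao, \emph{Representations of Lie superalgebras in prime characteristic, III}, Pacific J. Math. 248 (2010).
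\end{thebibliography}
\end{document}
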